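\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\DOMAIN}{\mathcal D}
\newcommand{\RANGE}{\mathcal R}
\newcommand{\norm}[1]{\|#1\|}
\allowdisplaybreaks

\begin{document}

\title[Exact observability and square functions]
{Exact observability and square functions:\\ a pointwise argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We first give a simpler proof of the Haak--Ouhabaz criterion for exact
observability of bounded semigroups on Banach spaces. The point is
that the output dominates the integrand of the square function at each
single time, so that no integral inequality is needed. The same proof
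removes the invertibility and admissibility assumptions from the
corollaries of the criterion. We then turn to contraction semigroups
on Hilbert spaces. There we replace the $H^\infty$ functional calculus
by the energy identity and obtain the best possible constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be Banach spaces. This note is concerned with the
observed system
\[
\left\{
\begin{array}{lcl}
 x'(t)+Ax(t)&=&0\\
 x(0)&=&x_0\\
 y(t)&=&Cx(t),
\end{array}
\right.
\]
where $-A$ generates a strongly continuous semigroup $(T(t))_{t\ge0}$
on $X$. The domain and the range of $A$ are written $\DOMAIN(A)$ and
$\RANGE(A)$. The operator $C:\DOMAIN(A)\to Y$ is linear and bounded
for the graph norm. For background on such systems see
\cite{TucsnakWeiss}.

\begin{definition}
Let $0<\tau\le\infty$. The operator $C$ is \emph{exactly observable in
time $\tau$} if, for some $m>0$,
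\[
 m^2\norm{x}^2\le\int_0^\tau\norm{CT(t)x}_Y^2\,dt,
 \qquad x\in\DOMAIN(A).
\]
It is \emph{admissible} in time $\tau$ if the reverse inequality holds
with some constant.
\end{definition}

Haak and Ouhabaz \cite[Theorem~4.3]{HO} proved the inequality above,
with $\tau=\infty$ and $x\in\DOMAIN(A)\cap\RANGE(A)$, from two
hypotheses: a lower bound for $CA^{-(1-\beta)}$ and a lower square
function estimate built on the differences $T(2s)-T(s)$. They apply
the lower bound to such a difference, move $C$ inside an integral, and
arrive at a mean of the output over $[s,2s]$. The Cauchy--Schwarz
inequality, Fubini's theorem and further substitutions then undo the
averaging. We know of no other published proof. Averages of the output
are also used in the recent work of Haak and Schwenninger \cite{HS},
which dominates a square function by the output for analytic
semigroups satisfying the Hautus condition.

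In Section~\ref{sec:banach} we show that there is no need to average
the output. Since $T(s)-T(2s)=(I-T(s))T(s)$, one has the pointwise bound
\[
 \norm{A^{-\beta}(T(2s)-T(s))x}\le \text{const}\cdot s\,\norm{CT(s)x}_Y ,
\]
and the theorem follows by inserting it into the square function. The
bound is valid on all of $\DOMAIN(A)$. Thus exact observability follows
at once, without the extra assumptions of
\cite[Corollaries~4.4 and~4.5]{HO}. The argument rests on the fact that
$A^{1-\beta}$, unlike $C$, commutes with the semigroup. Commuting
observation operators were exploited in a related way, for upper
estimates, by Zwart \cite{Zwart}.

Section~\ref{sec:hilbert} treats the main application in \cite{HO},
contraction semigroups on Hilbert spaces. There the square function
estimate is obtained from von Neumann's inequality, McIntosh's
theory \cite{McIntosh} and a duality argument. We prove directly that
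\[
 \norm{x}^2\le\pi\int_0^\infty\norm{A^{1/2}T(t)x}^2\,dt
\]
when $A$ has dense range. A closing example shows that $\pi$ is
optimal; we have not seen this constant in the literature. No result of
\cite{HO} is used in our proofs.

\section{The sufficient condition on Banach spaces}\label{sec:banach}

Assume that $\norm{T(t)}\le M$ for all $t\ge0$ and that $A$ is
injective with dense range. The two hypotheses of \cite{HO} involve
constants $\beta\in(0,1)$ and $\delta,K>0$. They are
\begin{equation}\label{eq:R}\tag{$R_\beta$}
 \norm{CA^{-(1-\beta)}x}_Y\ge\delta\norm{x}
 \qquad\text{for all }x\in\DOMAIN(A)\cap\RANGE(A)
\end{equation}
and the lower square function estimate
\begin{equation}\label{eq:SQ}\tag{$SQ_\beta$}
 \norm{x}^2\le K^2\int_0^\infty
 \bigl\|(tA)^{-\beta}\bigl(T(2t^{2\beta})-T(t^{2\beta})\bigr)x\bigr\|^2
 \,\frac{dt}{t}.
\end{equation}

We use the usual rules for fractional powers
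\cite[Chapter~3]{Haase}. For $\alpha,\gamma>0$, the operator $A^\alpha$
is closed and injective, $A^{-\alpha}$ is its inverse,
$A^{\alpha+\gamma}=A^\alpha A^\gamma$, and a bounded operator that
commutes with $A$ commutes with $A^\alpha$. We also use the standard
approximate identity
\[
 J_n=n(n+A)^{-1}A(n^{-1}+A)^{-1}.
\]
These operators are uniformly bounded, commute with $A$ and map $X$
into $\DOMAIN(A)\cap\RANGE(A)$. They tend strongly to $I$, as one sees
on the dense subspace $\RANGE(A)$.

Condition \eqref{eq:R} can be read as
\begin{equation}\label{eq:dom}
 \delta\norm{A^{1-\beta}z}\le\norm{Cz}_Y,\qquad z\in\DOMAIN(A).
\end{equation}
Indeed, \eqref{eq:R} at the vector $J_nA^{1-\beta}z$ says that
$\delta\norm{J_nA^{1-\beta}z}\le\norm{CJ_nz}_Y$, and $J_nz\to z$ in
the graph norm.

\begin{theorem}\label{thm:main}
Let $-A$ generate a semigroup on $X$ with $\norm{T(t)}\le M$, and let
$A$ be injective with dense range. Let $C:\DOMAIN(A)\to Y$ be bounded
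and satisfy \eqref{eq:R}. Then every $x\in\DOMAIN(A)$ that satisfies
\eqref{eq:SQ} also satisfies
\begin{equation}\label{eq:obs}
 m^2\norm{x}^2\le\int_0^\infty\norm{CT(t)x}_Y^2\,dt,
 \qquad m=\frac{\sqrt{2\beta}\,\delta}{KM}.
\end{equation}
In particular, if \eqref{eq:SQ} holds on $\DOMAIN(A)\cap\RANGE(A)$,
then so does \eqref{eq:obs}. If \eqref{eq:SQ} holds on $X$, then $C$ is
exactly observable in infinite time.
\end{theorem}

\begin{proof}
The operator $V(s)=\int_0^sT(r)\,dr$ (a strong integral) commutes with
$A$, has norm at most $Ms$, and satisfies $AV(s)=I-T(s)$. Hence
\begin{equation}\label{eq:factor}
 A^{-\beta}\bigl(T(s)-T(2s)\bigr)x
 =A^{-\beta}AV(s)T(s)x=V(s)A^{1-\beta}T(s)x .
\end{equation}
Put $s=t^{2\beta}$ in \eqref{eq:SQ}, so that
$t^{-2\beta}\,dt/t=ds/(2\beta s^2)$. By \eqref{eq:factor} and
\eqref{eq:dom},
\begin{equation}\label{eq:chain}
 \norm{x}^2
 \le\frac{K^2M^2}{2\beta}\int_0^\infty\norm{A^{1-\beta}T(s)x}^2\,ds
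 \le\frac{K^2M^2}{2\beta\delta^2}\int_0^\infty\norm{CT(s)x}_Y^2\,ds .
\end{equation}
This is \eqref{eq:obs}.
\end{proof}

The assertion for $\DOMAIN(A)\cap\RANGE(A)$ is
\cite[Theorem~4.3]{HO}. The last assertion contains
\cite[Corollaries~4.4 and~4.5]{HO}, where $A$ is assumed invertible or
$C$ infinite-time admissible.

\begin{remark}
The statement in \cite{HO} asks only for some $m>0$, but the computation
there gives \eqref{eq:obs} with $\log2$ in place of $M^2$. If a constant
independent of $M$ is wanted, one can return to averaging. The
right-hand side of \eqref{eq:factor} equals
$s\int_1^2A^{1-\beta}T(us)x\,du$. Minkowski's inequality in
$L^2(ds)$ therefore replaces $M$ in \eqref{eq:chain} by
$\int_1^2u^{-1/2}\,du=2\sqrt2-2<\sqrt{\log2}$.
\end{remark}

The first inequality in \eqref{eq:chain} does not involve $C$. This
makes the passage to finite time easy as well. The proof of
\cite[Corollary~4.6]{HO} uses admissibility and gives a sufficiently
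large time. The following version needs no admissibility and gives
every time.

\begin{corollary}\label{cor:finite}
Let $(T(t))_{t\ge0}$ be any strongly continuous semigroup, and let
$\omega\in\mathbb R$ be such that $S(t)=e^{-\omega t}T(t)$ is
exponentially stable. Suppose that \eqref{eq:R} and \eqref{eq:SQ} hold
on $\DOMAIN(A)$ with $B=A+\omega$ and $S$ in place of $A$ and $T$. Then
$C$ is exactly observable for $A$ in every time $\tau>0$.
\end{corollary}

\begin{proof}
Let $x\in\DOMAIN(A)$. Since
$B^{1-\beta}S(k\tau+t)x=S(k\tau)B^{1-\beta}S(t)x$,
\[
 \int_0^\infty\norm{B^{1-\beta}S(t)x}^2\,dt
 \le\Bigl(\sum_{k\ge0}\norm{S(k\tau)}^2\Bigr)
 \int_0^\tau\norm{B^{1-\beta}S(t)x}^2\,dt ,
\]
and the series converges. By \eqref{eq:chain}, the left-hand side
dominates a positive multiple of $\norm{x}^2$. By \eqref{eq:dom}, the
last integrand is at most
$\delta^{-2}e^{2|\omega|\tau}\norm{CT(t)x}_Y^2$.
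\end{proof}

\section{Contraction semigroups on Hilbert spaces}\label{sec:hilbert}

Now let $X$ be a Hilbert space, let $\norm{T(t)}\le1$, and let $A$ have
dense range. Then $A$ is injective, because $J_n$ vanishes on $\ker A$
and tends strongly to $I$. In view of \eqref{eq:dom} with
$\beta=\frac12$, it is enough to treat the observation operator
$A^{1/2}$.

Our argument combines two known ideas. One is to regard the dissipation
$2\operatorname{Re}\langle Az,z\rangle$ as the square of an output, as
Zwart \cite{Zwart} does to derive von Neumann's inequality. The other
is Hardy's inequality for fractional integrals
\cite[Chapter~IX]{HLP}, whose short proof is included below.

We need Balakrishnan's formula \cite[Section~IX.11]{Yosida},
\[
 A^{1/2}z=\frac1{2\sqrt\pi}\int_0^\infty s^{-3/2}\bigl(z-T(s)z\bigr)\,ds,
 \qquad z\in\DOMAIN(A).
\]
Integrating by parts, and noting that $s^{-1/2}(z-T(s)z)$ tends to zero
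at $0$ and at $\infty$, we can write it as
\begin{equation}\label{eq:bala}
 A^{1/2}z=\frac1{\sqrt\pi}\lim_{R\to\infty}\int_0^Rs^{-1/2}T(s)Az\,ds .
\end{equation}

\begin{theorem}\label{thm:hilbert}
If $-A$ generates a contraction semigroup on a Hilbert space and $A$
has dense range, then
\begin{equation}\label{eq:pi}
 \norm{x}^2\le\pi\int_0^\infty\norm{A^{1/2}T(t)x}^2\,dt,
 \qquad x\in\DOMAIN(A).
\end{equation}
\end{theorem}

\begin{proof}
We may assume that the integral is finite. Replacing $x$ by $J_nx$ and
using dominated convergence, we may also assume that
$x\in\DOMAIN(A^2)\cap\RANGE(A)$. Put $w=A^{1/2}x\in\DOMAIN(A)$. Formula
\eqref{eq:bala} for $z=A^{-1/2}x$ and for $z=w$ shows that
\begin{equation}\label{eq:rep}
 x_R:=\frac1{\sqrt\pi}\int_0^Rs^{-1/2}T(s)w\,ds\longrightarrow x
 \quad\text{in the graph norm.}
\end{equation}
The function $\norm{T(t)w}$ is non-increasing and square integrable, so
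it tends to zero as $t\to\infty$. Hence $T(t)x_R\to0$ for each $R$, and
therefore $T(t)x\to0$.

For $z\in\DOMAIN(A)$ we have
\[
 -\frac{d}{dt}\norm{T(t)z}^2=p(T(t)z)^2,
 \qquad p(z):=\bigl(2\operatorname{Re}\langle Az,z\rangle\bigr)^{1/2}.
\]
Here $p$ comes from a non-negative Hermitian form, so it is a seminorm,
and it is dominated by the graph norm. Put $g(r)=p(T(r)w)$. Integration
gives $\norm{T(t)w}^2=\int_t^\infty g(r)^2\,dr$, and thus
\[
 N^2:=\int_0^\infty\norm{T(t)w}^2\,dt=\int_0^\infty r\,g(r)^2\,dr .
\]
In the same way, $\norm{x}^2=\int_0^\infty p(T(t)x)^2\,dt$. By
\eqref{eq:rep} and the substitution $s=ut$,
\[
 p(T(t)x)\le\frac1{\sqrt\pi}\int_0^\infty s^{-1/2}g(t+s)\,ds
 =\frac1{\sqrt\pi}\int_0^\infty u^{-1/2}\,t^{1/2}g((1+u)t)\,du .
\]
The function $t\mapsto t^{1/2}g((1+u)t)$ has norm $N/(1+u)$ in
$L^2(0,\infty)$. Minkowski's inequality now gives
\[
 \norm{x}\le\frac N{\sqrt\pi}\int_0^\infty\frac{du}{\sqrt u\,(1+u)}
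 =\sqrt\pi\,N. \qedhere
\]
\end{proof}

Combining \eqref{eq:pi} with \eqref{eq:dom}, we obtain
\cite[Corollary~5.2]{HO}, again without assuming invertibility or
admissibility.

\begin{corollary}\label{cor:hilbert}
Let $A$ be as in Theorem~\ref{thm:hilbert}. If $C:\DOMAIN(A)\to Y$ is
bounded and $\norm{CA^{-1/2}x}_Y\ge\delta\norm{x}$ on
$\DOMAIN(A)\cap\RANGE(A)$, then
\[
 \frac{\delta^2}{\pi}\norm{x}^2\le\int_0^\infty\norm{CT(t)x}_Y^2\,dt,
 \qquad x\in\DOMAIN(A).
\]
\end{corollary}

If the semigroup is also exponentially stable, the proof of
Corollary~\ref{cor:finite} gives exact observability in every time
$\tau>0$.

\begin{example}
The constant $\pi$ cannot be lowered in Theorem~\ref{thm:hilbert}, and
hence not in Corollary~\ref{cor:hilbert}. Consider the left shift
$T(t)f=f(\cdot+t)$ on $L^2(0,\infty)$. The functions
$e_\lambda(r)=e^{-\lambda r}$, $\lambda>0$, span a dense subspace and
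satisfy $Ae_\lambda=\lambda e_\lambda$. Thus $A$ has dense range. For
$L>0$ let
\[
 f_L=\int_1^{e^L}\lambda^{-1/2}e_\lambda\,d\lambda\in\DOMAIN(A),
 \quad\text{so that}\quad
 A^{1/2}T(t)f_L=\int_1^{e^L}e^{-\lambda t}e_\lambda\,d\lambda .
\]
Use $\langle e_\lambda,e_\mu\rangle=(\lambda+\mu)^{-1}$ and substitute
$\lambda=e^a$, $\mu=e^b$. With $k(c)=(2\cosh(c/2))^{-1}$ this gives
\begin{align*}
 \norm{f_L}^2&=\int_0^L\!\!\int_0^Lk(a-b)\,da\,db,\\
 \int_0^\infty\norm{A^{1/2}T(t)f_L}^2\,dt
 &=\int_0^L\!\!\int_0^Lk(a-b)^2\,da\,db .
\end{align*}
After division by $L$, these quantities tend, as $L\to\infty$, to
$\int_{\mathbb R}k=\pi$ and $\int_{\mathbb R}k^2=1$ respectively.
\end{example}

\end{document}
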